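\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lema}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}
\title{Polytopal subdivisions of starshaped spheres and linking matrices of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Every polytopal sphere is starshaped, and every starshaped sphere has a polytopal subdivision. We show that
in each dimension $d\geq 3$ there are starshaped spheres with at most $N$ facets whose polytopal subdivisions all have
more than $N^{1.01}$ facets, although the vertices may be moved freely. We also prove that $\Theta(\log N)$ barycentric
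subdivisions are sufficient, and in the worst case necessary, to make a starshaped sphere polytopal. For Bier spheres one is enough.
The lower bounds come from a new topological obstruction for the simplicial Steinitz problem: the matrix of linking numbers
of short cycles in a convex $4$-polytope has a small factorization norm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A triangulated $d$-sphere is {\em polytopal} if it is isomorphic to the boundary complex of a convex polytope. It is {\em starshaped} if it is
isomorphic to the complex of cones of a complete simplicial fan in $\R^{d+1}$. The first property implies the second, and for $d\leq 2$ both always hold
by the theorem of Steinitz. The simplicial Steinitz problem asks what distinguishes polytopal spheres in higher dimensions.

\medskip
Jevti\'c, Timotijevi\'c and \v Zivaljevi\'c \cite{JTZ} examined both properties for Bier spheres. They found a fan for every Bier sphere,
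and a polytope for the Bier sphere of every threshold complex. Most Bier spheres have no polytope \cite[Section 5.6]{M}, and an explicit example was recently given in \cite{FL}.
So starshaped spheres far outnumber the polytopal ones. This does not tell us how {\em far} a starshaped sphere can be from a polytopal one,
or whether convexity has consequences that are visible to topology and are not shared by all fans.

\medskip
Subdivision provides a natural scale for these questions. A {\em subdivision} of a simplicial complex $\Delta$ is a polytopal complex $\Gamma$ with the same
underlying space, each cell of which lies in a simplex of $\Delta$. We call $\Gamma$ polytopal if its face poset is isomorphic to that of the boundary of a convex polytope.
The polytope need not be related in any other way to the geometry of $\Gamma$. A starshaped $d$-sphere with $N$ facets always has a polytopal subdivision
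with $O(N^d)$ facets, cut out by the hyperplanes spanned by the walls of its fan. Our first main result says that a polynomial loss cannot be avoided.

\begin{theo}\label{thm:size}
Let $d\geq 3$. For every sufficiently large $N$ there is a starshaped $d$-sphere with at most $N$ facets such that
each of its polytopal subdivisions has more than $N^{1.01}$ facets. The sphere can be chosen to be flag and shellable.
\end{theo}

Let $\sd^m\Delta$ be the $m$-th barycentric subdivision of $\Delta$. Adiprasito and Izmestiev \cite{AI}, answering a question of Billera, proved
that for every PL sphere $\Delta$ some $\sd^m\Delta$ is polytopal, and they raised the question of how many steps are needed. Let $\kappa(\Delta)$ be the least such $m$.
For starshaped spheres their argument bounds $\kappa(\Delta)$ by a polynomial in the number of facets. Our second main result determines the true order.

\begin{theo}\label{thm:log}
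For every $d\geq 3$ there are constants $c_d, C_d>0$ such that, for all sufficiently large $N$,
\[
 c_d\log N \;\leq\; \max_\Delta \kappa(\Delta) \;\leq\; C_d \log N ,
\]
where $\Delta$ ranges over the starshaped $d$-spheres with at most $N$ facets.
\end{theo}

The upper bound is proved in Section~\ref{sec:derived}, where we also show that $\kappa\leq 1$ for all Bier spheres (Proposition~\ref{prop:Bier}).
Both theorems are completed in Section~\ref{sec:starshaped}.

\medskip
It was known that $\kappa$ is unbounded on the class of all PL spheres \cite[Theorem 4]{AI}. The reason is that a complicated knot with few edges
keeps a sphere non-shellable through many subdivisions \cite{Li}, see also \cite{King} for related invariants. This argument cannot give Theorem~\ref{thm:size},
since our spheres and all their barycentric subdivisions are shellable. In fact, by a theorem of Adiprasito and Benedetti \cite{AB}, two barycentric subdivisions make any triangulation of a
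convex polytope shellable. Theorem~\ref{thm:log} shows that no constant number of subdivisions does the same for polytopality.

\medskip
We use instead the linking numbers of a large family of cycles. Suppose that a $3$-sphere contains two families of $n$ cycles of bounded length.
If the sphere is polytopal then the $n\times n$ matrix of linking numbers has factorization norm at most $n^{1/4+o(1)}$ (Theorem~\ref{thm:obstruction}).
In a starshaped sphere this norm can be of order $n^{1/3}$. The two exponents are those of the discrepancy of halfplanes and of halfspaces in $\R^3$ \cite{Al, M-disc},
and the connection between discrepancy and the factorization norm is the subject of \cite{MNT}.

\medskip
For a fan with {\em fixed} rays, passing to a polytopal refinement is the toric form of Chow's lemma, see \cite{Ba, three} for recent work. In that setting
there is a classical obstruction. The faces of a regular triangulation have an acyclic depth order \cite{Ed, Er}, while many cuts may be needed to remove the depth cycles among
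given lines in space \cite{rods, AS}. Depth cycles may disappear when the vertices are moved. The point of Theorem~\ref{thm:obstruction} is to extract
from acyclicity a statement which is invariant under homeomorphisms.

\medskip
We refer to \cite{Ewald} for fans and to \cite{Z} for polytopes and shellings. The letter $C$ denotes an absolute positive constant, which may change from line to line.

\section{Polytopal derived subdivisions}
\label{sec:derived}

All fans in this section are complete simplicial fans in $\R^D$, where $D=d+1\geq 2$. A {\em wall} is a cone of dimension $D-1$.
A {\em derived subdivision} of a fan is obtained by choosing a vector $b_\tau\in\relint\tau$ for every non-zero cone $\tau$. Its cones are
${\rm cone}(b_{\tau_1},\dots,b_{\tau_p})$, where $\tau_1\subset\dots\subset\tau_p$. As an abstract complex it is the barycentric subdivision, whatever the choice of the vectors.
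A linear form $h$ {\em crosses} a cone $\tau$ if it takes both positive and negative values on $\tau$. In that case $h$ vanishes at some point of $\relint\tau$.

\medskip
The first lemma is a version of Claim~3 in \cite{AI}.

\begin{lema}\label{lem:AI}
Let $\Sigma$ be a fan, and let $\mathcal H$ be a finite set of non-zero linear forms such that each wall of $\Sigma$ lies in the kernel of one of them.
Let $X$ be an iterated derived subdivision of $\Sigma$. If no cone of $X$ is crossed by a member of $\mathcal H$, then $X$ is the face fan of a convex polytope.
\end{lema}

\noindent
{\bf Proof:} The fan $X$ arises from $\Sigma$ by a sequence of stellar subdivisions. For one such step, consider the function which is linear on the new cones,
equals $-1$ at the new generator, and vanishes on the old rays. It is strictly convex across each new wall that meets the interior of an old maximal cone.
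Add these functions with rapidly decreasing positive coefficients. The sum $\varphi$ is linear on the cones of $X$, and strictly convex across
each wall of $X$ which is not contained in a wall of $\Sigma$.

The function $\Phi=\sum_{h\in\mathcal H}|h|$ is convex, positive away from the origin, and linear on the cones of $X$. It is strictly convex across
the remaining walls of $X$. Hence for small $\eta>0$ the function $\Phi+\eta\varphi$ is positive away from the origin and strictly convex across all walls of $X$.
The required polytope is $\{\Phi+\eta\varphi\leq 1\}$. \hfill $\square$

\medskip
One derived subdivision can remove one form from all cones. To do better we treat different forms in different cones at the same time,
as in the hierarchical cuttings of Chazelle \cite{Ch}. The difficulty is that a face shared by many cones cannot be cut by the forms chosen for all of them.

We use the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}. If a system of subsets of a finite set $U$ has VC-dimension at most $v$, then there is a subset of $U$ of size
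$O(\frac{v}{\varepsilon}\log\frac{v}{\varepsilon})$ which meets every member of the system having more than $\varepsilon|U|$ elements.

\begin{lema}\label{lem:halving}
Let $Y$ be a fan and let $\mathcal H$ be a finite set of linear forms. Suppose that each cone of $Y$ is crossed by at most $k$ of the forms.
Then after $O(D^4\log^2 D)$ suitable derived subdivisions each cone is crossed by at most $k/2$ of them.
\end{lema}

\noindent
{\bf Proof:} Put $\varepsilon=1/(2D)$. For cones $\sigma,\beta$ with at most $D$ generators each, let $\mathcal R(\sigma,\beta)$ be the set of forms which cross $\sigma$ and do not cross $\beta$.
On $s$ given forms, the points of $\R^D$ induce at most $(2s+1)^D$ sign vectors. So the sets $\mathcal R(\sigma,\beta)$ have at most $(2s+1)^{2D^2}$ traces on these forms,
and their VC-dimension is $O(D^2\log D)$.

Apply the $\varepsilon$-net theorem to the forms crossing a cone $F\in Y$. We obtain a list $R_F$ of at most $t=O(D^3\log^2D)$ forms such that, for $\sigma\subseteq F$,
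\begin{equation}\label{eq:net}
 \mathcal R(\sigma,\beta)\cap R_F=\emptyset \quad\Longrightarrow\quad |\mathcal R(\sigma,\beta)\cap\mathcal H|\leq\varepsilon k .
\end{equation}

The {\em carrier} of a cone in a subdivision of $Y$ is the smallest cone of $Y$ containing it. We begin with one arbitrary derived subdivision. From then on,
every cone $\sigma$ with carrier $F$ meets $\partial F$ in a single face of $\sigma$. Indeed, in the chain defining $\sigma$ the cones contained in $\partial F$ form an initial segment,
and the other generators of $\sigma$ lie in $\relint F$.

We now perform stages $j=2,\dots,D$, each consisting of $t$ derived subdivisions. The rule in step $i$ of stage $j$ is as follows. If the carrier $F$ of a current cone $\tau$ has dimension $j$,
and the $i$-th form $h$ of $R_F$ exists and crosses $\tau$, we choose $b_\tau\in\ker h$. Otherwise $b_\tau$ is arbitrary. We claim that after stage $j$
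every cone whose carrier has dimension at most $j$ is crossed by at most $(j-1)\varepsilon k$ forms. For $j=D$ this proves the lemma.

The claim is trivial for $j=1$, and subdivision preserves it for carriers of smaller dimension. So let $\sigma$ be a cone present at the end of stage $j$, with carrier $F$ of dimension $j$.
Let $\sigma_0$ be the smallest cone containing $\sigma$ at the start of that stage, and put $\beta=\sigma_0\cap\partial F$. By induction, at most $(j-2)\varepsilon k$ forms cross $\beta$.

Suppose that $h\in R_F$ does not cross $\beta$. Right after the step devoted to $h$, the cone $\sigma$ lies in some ${\rm cone}(b_{\tau_1},\dots,b_{\tau_p})$ with
$\tau_1\subset\dots\subset\tau_p\subseteq\sigma_0$. If $h$ crosses $\tau_l$ then $\tau_l\not\subseteq\beta$, so the carrier of $\tau_l$ is $F$, and $h(b_{\tau_l})=0$ by our rule.
The remaining generators all lie in the largest $\tau_l$ which is not crossed by $h$. Therefore $h$ does not cross $\sigma$.

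We have shown that $\mathcal R(\sigma,\beta)$ misses $R_F$. By (\ref{eq:net}), at most $\varepsilon k+(j-2)\varepsilon k$ forms cross $\sigma$, which is the claim. \hfill $\square$

\begin{theo}\label{thm:upper}
A complete simplicial fan in $\R^D$ with $N$ maximal cones becomes the face fan of a convex polytope after
$O(D^4\log^2D\cdot\log N)$ suitable derived subdivisions.
\end{theo}

\noindent
{\bf Proof:} Choose one linear form vanishing on each of the $DN/2\leq N^2$ walls. After $O(\log N)$ applications of Lemma~\ref{lem:halving},
no cone is crossed by any of these forms. Now apply Lemma~\ref{lem:AI}. \hfill $\square$

\medskip
For Bier spheres there is a better answer, independent of the dimension. Recall that the faces of $Bier(K)$, for a simplicial complex $K\subsetneq 2^{[n]}$, are the pairs $(S,T)$ of disjoint
subsets of $[n]$ with $S\in K$ and $[n]\setminus T\notin K$. Let $\delta_i$ be the orthogonal projection of $e_i$ to the hyperplane $\sum x_i=0$. By \cite[Section 3]{JTZ},
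the cones spanned by $\{\delta_i\}_{i\in S}\cup\{-\delta_j\}_{j\in T}$ form a complete simplicial fan in this hyperplane. The proof in \cite{JTZ} compares this fan with the barycentric subdivision of a simplex,
and the same comparison underlies the next statement.

\begin{prop}\label{prop:Bier}
The first barycentric subdivision of every Bier sphere is polytopal.
\end{prop}

\noindent
{\bf Proof:} We may assume that $n\geq 3$. A wall $(S,T)$ omits two indices $i,j$, so it lies in the kernel of $x_i-x_j$. Choose
$b_{(S,T)}=\sum_{i\in S}\delta_i-\sum_{j\in T}\delta_j$. If $x_i-x_j$ is positive at $b_{(S,T)}$, then $i\in S$ or $j\in T$, and so $x_i-x_j$ is non-negative at $b_{(S',T')}$ whenever
$S\subseteq S'$ and $T\subseteq T'$. Hence no form $x_i-x_j$ crosses a cone of this derived subdivision, and Lemma~\ref{lem:AI} applies. \hfill $\square$

\section{Links in polytopal spheres}
\label{sec:polytopal}

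The {\em factorization norm} $\gamma_2(M)$ of a real matrix $M$ is the minimum of $\max_i|u_i|\cdot\max_j|v_j|$ over all families of vectors in a Euclidean space
with $M_{ij}=\langle u_i,v_j\rangle$. We need the following standard properties, see \cite{MNT}.

\begin{itemize}
\item $\gamma_2$ is a norm, and it is invariant under transposition.
\item The entrywise product satisfies $\gamma_2(M\circ M')\leq\gamma_2(M)\gamma_2(M')$, as is seen by tensoring the vectors.
\item If each row of $M'$ is a signed sum of at most $k$ rows of $M$, then $\gamma_2(M')\leq k\gamma_2(M)$. In particular, repeating rows does not increase $\gamma_2$.
\end{itemize}

\noindent
Moreover, if $M$ and $W$ are matrices of the same shape with at most $n$ rows and at most $n$ columns, then
\begin{equation}\label{eq:dual}
 \sum_{i,j}M_{ij}W_{ij}\;\leq\;\|W\|\Big(\sum_i|u_i|^2\Big)^{1/2}\Big(\sum_j|v_j|^2\Big)^{1/2}\;\leq\; n\,\|W\|\,\gamma_2(M),
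\end{equation}
where $\|W\|$ is the operator norm and $u_i,v_j$ is an optimal factorization of $M$.

\begin{lema}\label{lem:intervals}
Let $M$ be a $0/1$-matrix with at most $K$ columns, where $K\geq 2$.
\begin{enumerate}
\item[(a)] If the columns can be ordered so that the ones in each row form at most $t$ intervals, then $\gamma_2(M)\leq C\sqrt t\,\log K$.
\item[(b)] If $M$ is the incidence matrix of open halfplanes (rows) and points of the plane (columns), then $\gamma_2(M)\leq CK^{1/4}\log K$.
\end{enumerate}
\end{lema}

\noindent
{\bf Proof:} (a) The ones in row $i$ form a disjoint union of $O(t\log K)$ dyadic intervals. Let $u_i$ be the indicator vector of this family of intervals.
Let $v_j$ be the indicator vector of the $O(\log K)$ dyadic intervals containing $j$. Then $M_{ij}=\langle u_i,v_j\rangle$.

(b) By the theorem of Chazelle and Welzl \cite{CW}, any $K$ points in the plane can be ordered so that every halfplane separates only $O(\sqrt K)$ pairs of consecutive points.
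Apply (a) with $t=O(\sqrt K)$. \hfill $\square$

\begin{theo}\label{thm:obstruction}
Let $Q$ be a convex $4$-polytope. Let $\{A_i\}$ and $\{B_j\}$ be two families of at most $n$ oriented cycles in the graph of $Q$. Suppose that each cycle has at most $k$ edges,
and that every $A_i$ is disjoint from every $B_j$. Then the matrix of linking numbers in the $3$-sphere $\partial Q$ satisfies
\[
 \gamma_2\big(\lk(A_i,B_j)\big)\;\leq\; C\,k^2(kn)^{1/4}\log^3(kn).
\]
\end{theo}

\noindent
{\bf Proof:} We pass to a Schlegel diagram. After a projective transformation, all facets of $Q$ but one form the graph of a convex function $\varphi$ on a $3$-polytope $\Omega\subset\R^3$.
We identify the edges of $Q$ with their projections to $\Omega$, and compute the linking numbers in $\R^3$. This changes them at most by a common sign.

Every edge $e$ lies in a facet belonging to the graph of $\varphi$. Slightly tilting the hyperplane of that facet gives a supporting hyperplane which meets $Q$ exactly in $e$.
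Thus there is an affine function $\ell_e$ with $\ell_e=\varphi$ on $e$ and $\ell_e<\varphi$ on $\Omega\setminus e$.

Put $K=kn$. Let $E$ and $G$ be the sets of edges used by the $A_i$ and by the $B_j$. Each of them has at most $K$ edges and at most $K$ endpoints.
Choose coordinates $(x,y,z)$ in $\R^3$ generically. Then distinct vertices have distinct $x$-coordinates, and in the projection to the $(x,y)$-plane no endpoint of an edge from one of the sets $E,G$ lies on an edge from the other.
Orient all edges in the direction of increasing $x$.

\medskip
Suppose that the projections of $e\in E$ and $g\in G$ cross, and let $p\in e$ and $r\in g$ be the points over the crossing. The affine function $\ell_e-\ell_g$ is positive at $p$ and negative at $r$.
Consequently $e$ passes over $g$ if and only if $\partial\ell_e/\partial z>\partial\ell_g/\partial z$. This is the argument behind the acyclicity theorem of \cite{Ed}.

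Let $P(e,g)$ be $1$ if $\partial\ell_e/\partial z>\partial\ell_g/\partial z$, and $0$ otherwise. Let $\chi(e,g)$ be the sign of the crossing of the two oriented projections, and $0$ if they do not cross.
A linking number is the sum of the signs of those crossings at which the first curve passes over the second. Hence, up to a common sign,
\[
 \lk(A_i,B_j)=\sum_{e\in E}\sum_{g\in G}A_i(e)\,B_j(g)\,P(e,g)\,\chi(e,g),
\]
where $A_i(e),B_j(g)\in\{0,\pm1\}$ are the coefficients of the edges in the cycles. It follows that the linking matrix has norm at most $k^2\gamma_2(P)\gamma_2(\chi)$.
Ordering $G$ by the slopes $\partial\ell_g/\partial z$, we get $\gamma_2(P)\leq C\log K$ from Lemma~\ref{lem:intervals}(a).

\medskip
It remains to estimate $\gamma_2(\chi)$. We now work in the $(x,y)$-plane, where `above' and `below' refer to the coordinate $y$. Let $U(e,r)$ be $1$ if the point $r$ lies directly below the segment $e$, and $0$ otherwise.
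Let $O(p,g)$ be $1$ if $p$ lies directly above $g$, and $0$ otherwise. For $e=[p_0,p_1]$ and $g=[r_0,r_1]$ we have, with a suitable sign convention,
\begin{equation}\label{eq:crossing}
 \chi(e,g)=\big(U(e,r_1)+O(p_1,g)\big)-\big(U(e,r_0)+O(p_0,g)\big).
\end{equation}
Indeed, if the $x$-ranges of $e$ and $g$ are disjoint then all terms vanish. Otherwise the first bracket records whether $g$ is below $e$ at the right end of the common $x$-range,
and the second records the same at the left end.

A point is directly below $e$ precisely when its $x$-coordinate lies in the $x$-range of $e$ and it is below the line spanned by $e$.
So $U$ is the entrywise product of a matrix as in Lemma~\ref{lem:intervals}(a), with $t=1$, and a matrix as in Lemma~\ref{lem:intervals}(b). The same holds for the transpose of $O$.
By (\ref{eq:crossing}) we obtain $\gamma_2(\chi)\leq CK^{1/4}\log^2K$, and the theorem follows. \hfill $\square$

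\section{Links in starshaped spheres}
\label{sec:starshaped}

\subsection{Triangles with a large linking matrix}

Let $q$ be a positive integer and put $n=4q^3$. The rows $i=(a,b,c)$ and the columns $j=(x,y,z)$ of the matrices below range over $[q]\times[q]\times[4q]$. Put
\begin{equation}\label{eq:t}
 t_{ij}=z-c-\frac{ax+by}{q}.
\end{equation}
The sign of $t_{ij}$ tells on which side of the $i$-th plane the lattice point $j$ lies. The next lemma is a variant of the discrepancy lower bound for halfspaces \cite{Al}.
We give a direct proof, because we have to allow the deletion of rows and columns.

\begin{lema}\label{lem:matrix}
Let $M$ be a $0/1$-matrix with $M_{ij}=1$ if $t_{ij}>0$ and $M_{ij}=0$ if $t_{ij}<0$. Let $M'$ be obtained from $M$ by deleting at most $n/16$ rows and at most $n/16$ columns.
Then $\gamma_2(M')\geq n^{1/3}/C$.
\end{lema}

\noindent
{\bf Proof:} Let $\psi(t)=t^{-3}\sin^4(\pi t/4)$, with $\psi(0)=0$, and let $W_{ij}=\psi(t_{ij})$. All products $M_{ij}W_{ij}$ are non-negative, and they are at least $1/32$ when $1\leq t_{ij}<2$.

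For given $a,b,x,y$, the condition $1\leq t_{ij}<2$ prescribes one value of $z-c$, which lies between $1$ and $2q+1$. It therefore holds for at least $q$ pairs $(c,z)$.
So there are at least $q^5$ such entries, and at most $q^2$ of them lie in any one row or column. Since $n/16=q^3/4$, at least $q^5/2$ of them survive the deletion.
If $W'$ is the submatrix of $W$ corresponding to $M'$, then
\begin{equation}\label{eq:pairing}
 \sum_{i,j}M'_{ij}W'_{ij}\geq q^5/64 .
\end{equation}

Next we show that $\|W\|\leq Cq$. The Fourier transform of $(t^{-1}\sin(\pi t/4))^4$ is an even cubic spline of class $C^2$, supported on $[-\frac12,\frac12]$, and $\hat\psi$ is a multiple of its derivative.
Hence
\[
 \psi(t)=\int_{-1/2}^{1/2}\hat\psi(\omega)e^{2\pi {\rm i}\omega t}\,d\omega \qquad\mbox{and}\qquad |\hat\psi(\omega)|\leq C|\omega| .
\]
Given real vectors $u=(u_{abc})$ and $v=(v_{xyz})$, define vectors $U(\omega),V(\omega)\in\mathbb C^{q^2}$ by
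\[
 U_{ab}(\omega)=\sum_c u_{abc}\,e^{-2\pi{\rm i}\omega c},\qquad V_{xy}(\omega)=\sum_z v_{xyz}\,e^{2\pi{\rm i}\omega z}.
\]
Let $F_\omega$ be the $q\times q$ matrix with entries $e^{-2\pi{\rm i}\omega ax/q}$. By (\ref{eq:t}),
\begin{equation}\label{eq:fourier}
 u^TWv=\int_{-1/2}^{1/2}\hat\psi(\omega)\;U(\omega)^T(F_\omega\otimes F_\omega)V(\omega)\,d\omega .
\end{equation}
The large sieve inequality \cite{MV} says that if the reals $\theta_a$ are $\delta$-separated modulo $1$, then the matrix with entries $e^{2\pi{\rm i}\theta_a x}$, $x\in[q]$, has squared norm at most $q+1/\delta$.
For $0<|\omega|\leq\frac12$ we may take $\theta_a=-\omega a/q$ and $\delta=|\omega|/q$. This gives $\|F_\omega\otimes F_\omega\|=\|F_\omega\|^2\leq 2q/|\omega|$.
The integrand in (\ref{eq:fourier}) is thus bounded by $Cq\,|U(\omega)|\,|V(\omega)|$. The Cauchy--Schwarz inequality and Parseval's identity give $|u^TWv|\leq Cq|u||v|$.

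Now $\|W'\|\leq\|W\|\leq Cq$. Together with (\ref{eq:dual}) and (\ref{eq:pairing}), this yields $\gamma_2(M')\geq q/C$. \hfill $\square$

\begin{lema}\label{lem:link}
There are $2n$ pairwise disjoint oriented triangles $A_i,B_j$ in $\R^3$ such that $M_{ij}=\lk(A_i,B_j)$ is a matrix as in Lemma~\ref{lem:matrix}.
\end{lema}

\noindent
{\bf Proof:} We weave two families of segments. For $i=(a,b,c)$ and $j=(x,y,z)$ choose numbers $b_i,c_i,x_j$ very close to $b,c,x$, and put
\begin{align*}
 \alpha_i&=\{(X,\;b_i,\;c_i+aX/q)\mid 0\leq X\leq q+1\},\\
 \beta_j&=\{(x_j,\;Y,\;z-yY/q)\mid 0\leq Y\leq q+1\}.
\end{align*}
Over the point $(x_j,b_i)$, the height of $\beta_j$ minus the height of $\alpha_i$ is $z-c_i-(ax_j+b_iy)/q$, which is very close to $t_{ij}$. For a generic choice the numbers $b_i$ are distinct,
the numbers $x_j$ are distinct, and all these height differences are non-zero. They have the sign of $t_{ij}$ whenever $t_{ij}\neq0$.

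Let $L$ be very large. Let $A_i$ be the boundary of the triangle with base $\alpha_i$ and apex $(\frac{q+1}{2},b_i,L)$, and let $B_j$ be the boundary of the triangle with base $\beta_j$ and apex $(x_j,\frac{q+1}{2},-L)$.
Triangles of the same family lie in distinct parallel planes.

The planes of $A_i$ and $B_j$ meet in the vertical line over $(x_j,b_i)$. This line meets the flat disc bounded by $A_i$ in a segment which starts on $\alpha_i$ and ends far above $\beta_j$.
It meets $B_j$ in one point of $\beta_j$ and in one point far below $\alpha_i$. So $B_j$ is disjoint from $A_i$. It pierces the disc once if $\beta_j$ passes over $\alpha_i$, and misses the disc otherwise.
If we orient all triangles of a family alike, then all piercings have the same sign, which we may take to be positive. \hfill $\square$

\subsection{Triangulations with prescribed edges}

The sides of our triangles must become edges of a triangulation without being subdivided.

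\begin{lema}\label{lem:triangulate}
Suppose that $s\geq 1$ segments in $\R^3$ are given, any two of which are disjoint or meet only in a common endpoint. Then some tetrahedron containing them in its interior
has a triangulation with $O(s^3)$ simplices in which each of the segments is an edge.
\end{lema}

\noindent
{\bf Proof:} For each segment $e=[u,v]$ choose a small triangle $w_1w_2w_3$ perpendicular to $e$, with barycenter at the midpoint of $e$. Let $S_e$ be the bipyramid ${\rm Conv}\{u,v,w_1,w_2,w_3\}$.
If the triangles are small enough, different bipyramids meet only in common endpoints of the segments. Enclose them in the interior of a large tetrahedron.

Cut the tetrahedron by the at most $6s$ planes spanned by the facets of the bipyramids, and take the barycentric subdivision. This gives a triangulation with $O(s^3)$ simplices,
in which every face of every $S_e$ is a subcomplex.

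Now remove the simplices which meet the interior of $S_e$, and refill $S_e$ as follows. In each triangle $uvw_l$ the sides $uw_l$ and $vw_l$ are already triangulated. Take $e$ as a single edge, and cone the boundary of this triangle from an interior point.
After that, the boundary of each of the three tetrahedra $uvw_lw_{l'}$ is triangulated, and we cone it from an interior point as well.
The number of new simplices is at most a constant times the number of simplices in $\partial S_e$, so the total remains $O(s^3)$. \hfill $\square$

\medskip
Apply Lemma~\ref{lem:triangulate} to the $6n$ sides of the triangles from Lemma~\ref{lem:link}, and call these edges {\em special}. For each special edge $e$, repeat the following operation $n^2$ times:
choose a tetrahedron containing $e$ and subdivide it stellarly at its barycenter. The operation adds three tetrahedra and raises the number of tetrahedra containing $e$ by one, and it lowers this number for no edge.
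We arrive at a triangulation $T_q$ of a tetrahedron, with $O(n^3)$ simplices, in which every special edge lies in at least $n^2$ tetrahedra.

Regard the triangulated tetrahedron as a facet of a $4$-simplex, and join $\partial T_q$ to the opposite vertex. The result is a subdivision $\Delta_q$ of the boundary of the $4$-simplex.
In particular $\Delta_q$ is a starshaped $3$-sphere with $O(n^3)$ facets.

\begin{prop}\label{prop:main}
Every polytopal subdivision of $\Delta_q$ has at least
\[
 \frac{n^{3+1/27}}{C\,(\log n)^{4/3}}
\]
facets.
\end{prop}

\noindent
{\bf Proof:} Let $\Gamma$ be a subdivision of $\Delta_q$ which is combinatorially equivalent to the boundary of a convex $4$-polytope $Q$. The equivalence is induced by a homeomorphism that takes cells to faces.
It carries the triangles $A_i,B_j$ to disjoint cycles in the graph of $Q$, whose linking matrix is $\pm M$.

Let $k_e$ be the number of edges of $\Gamma$ contained in the special edge $e$, and define $k$ by $\sum_e k_e=kn$. At most $n/16$ of the cycles have more than $16k$ edges. Discard them.
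Lemma~\ref{lem:matrix} and Theorem~\ref{thm:obstruction}, applied to the remaining cycles, give
\[
 n^{1/3}\leq C\,k^{9/4}n^{1/4}\log^3(kn).
\]
Either $k\geq n$ or $\log(kn)\leq 2\log n$. In both cases
\begin{equation}\label{eq:k}
 k\geq \frac{n^{1/27}}{C\,(\log n)^{4/3}} .
\end{equation}

Let $\sigma$ be a tetrahedron of $\Delta_q$ containing a special edge $e$. Each of the $k_e$ pieces of $e$ lies in a facet of $\Gamma$ contained in $\sigma$.
Since $e$ is a face of $\sigma$, such a facet meets $e$ in one of its own faces, so it contains at most one of the pieces. Hence $\sigma$ contains at least $k_e$ facets of $\Gamma$.

Each special edge lies in at least $n^2$ tetrahedra, and a tetrahedron has six edges. So $\Gamma$ has at least $\frac16 n^2\sum_e k_e=\frac16kn^3$ facets, and (\ref{eq:k}) completes the proof. \hfill $\square$

\subsection{Proofs of Theorems~\ref{thm:size} and \ref{thm:log}}

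\noindent
{\bf Proof of Theorem~\ref{thm:size}:} By \cite{AB}, the first barycentric subdivision of any triangulation of a convex $3$-polytope is shellable. So $\sd T_q$ is shellable.
Join its boundary to the opposite vertex of the $4$-simplex. The resulting sphere is shellable, since we can list the new facets last, in the order of a shelling of the $2$-sphere $\partial(\sd T_q)$.
Let $\Delta'_q$ be the barycentric subdivision of this sphere. It is starshaped and flag, and it is shellable by \cite{Bj}. It has $O(n^3)$ facets.
As $\Delta'_q$ is a subdivision of $\Delta_q$, the conclusion of Proposition~\ref{prop:main} holds for $\Delta'_q$ as well.

\medskip
Suspension preserves the properties of being starshaped, flag and shellable, and it doubles the number of facets. We check that it also preserves the lower bound.
Let $\Gamma$ be a polytopal subdivision of the suspension of a sphere $\Delta$, and let $v$ be one of the two apexes. Shrink $\Delta$ towards $v$ by a homothety with a very small ratio.
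The cells of $\Gamma$ properly containing $v$ cut out a subdivision of this copy of $\Delta$. It has no more facets than $\Gamma$, and it is combinatorially equivalent to the boundary of a vertex figure of the polytope realizing $\Gamma$.
So it is polytopal.

\medskip
The $(d-3)$-fold suspension of $\Delta'_q$ has at most $C_02^{d}n^3$ facets, for an absolute constant $C_0$. Given a large $N$, take the largest $q$ for which this bound is at most $N$.
Then $n^3$ is at least a constant multiple of $N$, the constant depending only on $d$. By Proposition~\ref{prop:main}, every polytopal subdivision of the suspended sphere has at least $N^{1+1/81-o(1)}$ facets.
This exceeds $N^{1.01}$ when $N$ is large. \hfill $\square$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:log}:} The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound let $\Delta$ be the sphere from Theorem~\ref{thm:size}.
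The complex $\sd^m\Delta$ has at most $((d+1)!)^mN$ facets. If it is polytopal then $((d+1)!)^m>N^{0.01}$, that is,
\[
 m>\frac{\log N}{100\log\big((d+1)!\big)} .
\]
This proves the theorem. \hfill $\square$

\begin{rem}{\rm
A small perturbation makes the rays of a complete simplicial fan rational, and a projective refinement of the fan induces a polytopal subdivision of its sphere.
So Theorem~\ref{thm:size} has the following consequence for Chow's lemma. In every dimension at least $4$, and for all large $N$, there is a complete simplicial toric variety with at most $N$ torus fixed points
such that every projective toric variety with a birational toric morphism onto it has more than $N^{1.01}$ fixed points.}
\end{rem}

\begin{rem}{\rm
The proof of (\ref{eq:k}) uses only the type of the link from Lemma~\ref{lem:link}. This link is made of $6n$ straight segments in $\R^3$, yet every copy of it in the graph of a convex $4$-polytope has at least $n^{28/27-o(1)}$ edges.}
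\end{rem}

\begin{rem}{\rm
Theorem~\ref{thm:log} is sharp up to the constants, but the exponent $1.01$ in Theorem~\ref{thm:size} is not optimal. We have shown only that the best exponent lies between $1+1/81$ and $d$, and we do not know its value even for $d=3$.}
\end{rem}

\end{document}
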